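\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\mE}{\mathrm{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uh}{\underline{h}}
\newcommand{\up}{\underline{p}}
\newcommand{\uq}{\underline{q}}

\begin{document}

\title{An Elementary Derivation of the Secrecy Capacity Region of Parallel Gaussian and Fading Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parallel Gaussian broadcast channel with confidential messages (BCC) carries a common message to two receivers, together with a second message that receiver 1 must decode and receiver 2 must not learn. Its secrecy capacity region was found by Liang, Poor and Shamai. A short and self-contained proof of their theorem is given. The converse is carried out directly on the code, using Fano's inequality, the chain rule and the maximum entropy property of the Gaussian distribution. No single-letter characterization is needed, and the entropy power inequality is not assumed: the one case of it that matters is derived in a few lines from the fact that conditioning reduces entropy. Achievability is reduced to point-to-point random coding. The optimal power allocations and the ergodic secrecy capacity region of the fading BCC are then recovered.
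\end{abstract}

\section{Introduction}

A noisy channel can hide a message from a listener whose reception is worse than that of the intended receiver. Wyner \cite{Wyner75} determined the best rate for this task, and Leung-Yan-Cheong and Hellman \cite{Leung78} treated Gaussian noise. Csisz\'ar and K\"orner \cite{Csiszar78} added a common message and solved the resulting broadcast channel with confidential messages (BCC) for finite alphabets. Liang, Poor and Shamai \cite[Theorem 1]{LPS07} found the secrecy capacity region of the parallel Gaussian BCC, in which the better receiver may change from one subchannel to the next. Their results on power allocation and on fading rest on that theorem.

In this paper, we give a simpler proof of it. The original proof, which appears in \cite{LPS08}, has three stages. A single-letter region with two auxiliary variables per subchannel is established for general parallel BCCs. It is then specialized to degraded subchannels, and finally evaluated by means of the entropy power inequality (EPI) \cite{Stam59}. Later proofs cover multiple-antenna channels and need more machinery. Those in \cite{Ly10,Ekrem12} combine a single-letter region with channel enhancement and an extremal entropy inequality, and the one in \cite{Goldfeld16} uses the factorization of concave envelopes.

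Our converse has two steps. First, we apply the chain rule across subchannels, keeping each block of $n$ symbols whole. One choice of conditioning variable then splits all three rate bounds, each in one line, with no Csisz\'ar sum identity, time sharing or convexity argument. Second, we compare the two outputs of a subchannel by writing the better output as the average of $k$ exchangeable vectors. The average of only $j$ of them is a noisier output, and the chain rule gives the sharp bound on its entropy. This bound is the EPI with one Gaussian summand. It is obtained directly in the conditional vector form that the converse needs, without Fisher information \cite{Stam59} or transport maps \cite{Rioul17}.

Several ingredients come from earlier work. Reading a power split off a conditional entropy is due to Bergmans \cite{Bergmans74}, and El Gamal \cite{ElGamal80} treated oppositely degraded subchannels without secrecy. Conditioning on the eavesdropper's output in the converse, and bounding the leakage through a decodable dummy message, go back to \cite{Wyner75,Leung78}; see \cite{Khisti08} for parallel channels. The coding scheme is the superposition scheme of \cite{Csiszar78,LPS08}. The inequality that we use for exchangeable vectors is Han's \cite{Han78}. The closest precedents for its use here are the contraction of relative entropy between sums of i.i.d.\ variables, due to Kamath and Nair \cite{Kamath15}, and the derivation of EPI-type inequalities from supermodularity by Lau, Nair and Ng \cite{Lau23}. Our Lemma \ref{le:noise} can be viewed as the Gaussian instance of that principle. None of the results of these papers is assumed below.

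We write $C(x)=\frac12\log(1+x)$ and $x^+=\max\{x,0\}$, and measure information in bits. We also write
\[
g(s)=\frac n2\log(2\pi e s)
\]
for the entropy of $\cN(0,sI_n)$. This is the largest entropy of a random vector $S\in\mathbb R^n$ with $\mE\|S\|^2\le ns$.

Section \ref{sec:gau} proves the capacity theorem for the parallel Gaussian BCC and then derives the optimal power allocations. Section \ref{sec:fading} carries the proof over to fading, and Section \ref{sec:conc} concludes.

\section{Parallel Gaussian BCCs}\label{sec:gau}

Over a block of length $n$, subchannel $l$ takes an input $X_l\in\mathbb R^n$ and delivers
\begin{equation}\label{eq:model}
Y_l=X_l+N_l,\qquad Z_l=X_l+N'_l,\qquad l=1,\ldots,L,
\end{equation}
to receivers 1 and 2, respectively. Here $N_l\sim\cN(0,\mu_l^2I_n)$ and $N_l'\sim\cN(0,\nu_l^2I_n)$ have positive variances. The pairs $(N_l,N_l')$ are independent of each other and of the messages and inputs. Let $A=\{l:\mu_l^2<\nu_l^2\}$. We write $X=(X_1,\ldots,X_L)$, and similarly for $Y,Z,N,N'$. The power constraint, with $P>0$, is
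\begin{equation}\label{eq:power}
\mE\|X\|^2\le nP.
\end{equation}

The messages $W_0$ and $W_1$ are independent and uniform on sets of sizes $\lceil2^{nR_0}\rceil$ and $\lceil2^{nR_1}\rceil$. A stochastic encoder maps them to $X$. Receiver 1 estimates $(W_0,W_1)$ from $Y$, receiver 2 estimates $W_0$ from $Z$, and $P_e$ is the probability that either is wrong. The {\em secrecy capacity region} $\cC_s$ consists of the nonnegative pairs $(R_0,R_1)$ for which some sequence of codes satisfies \eqref{eq:power}, $P_e\to0$ and $\frac1nH(W_1|Z)\to R_1$. The last condition is the same as $I(W_1;Z)=o(n)$.

Let $\cP$ be the compact set of nonnegative vectors $\up=(p_{l0},p_{l1})_{l=1}^L$ such that $p_{l1}=0$ for $l\notin A$ and $\sum_l(p_{l0}+p_{l1})\le P$. Define
\begin{gather*}
R_{01}(\up)=\sum_l C\left(\frac{p_{l0}}{\mu_l^2+p_{l1}}\right),\qquad
R_{02}(\up)=\sum_l C\left(\frac{p_{l0}}{\nu_l^2+p_{l1}}\right),\\
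R_s(\up)=\sum_l\left[C\left(\frac{p_{l1}}{\mu_l^2}\right)-C\left(\frac{p_{l1}}{\nu_l^2}\right)\right].
\end{gather*}

\begin{theorem}[Liang, Poor and Shamai]\label{th:main}
For the channel \eqref{eq:model},
\begin{equation}\label{eq:region}
\cC_s=\bigcup_{\up\in\cP}\Big\{(R_0,R_1):\ 0\le R_0\le\min\{R_{01}(\up),R_{02}(\up)\},\ \ 0\le R_1\le R_s(\up)\Big\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}[Proof of achievability]
We first recall Shannon's random coding argument \cite{Shannon57}. Draw $2^{nR+o(n)}$ codewords with independent $\cN(0,q_l)$ entries on subchannel $l$, and observe one of them in independent white Gaussian noise of variances $\sigma_l^2$. If $R<\tau<\sum_lC(q_l/\sigma_l^2)$, decode to the unique codeword whose information density with the output exceeds $n\tau$. The true codeword passes this test with probability tending to one, by the law of large numbers. Each other codeword passes with probability at most $2^{-n\tau}$. Hence the error probability, averaged over codebooks, tends to zero.

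Let $(R_0,R_1)$ satisfy the bounds in \eqref{eq:region} for some $\up\in\cP$. Fix $0<\epsilon<\frac12$ and put
\[
\uq=(1+\epsilon)\up,\qquad C_Y=\sum_lC(q_{l1}/\mu_l^2),\qquad C_Z=\sum_lC(q_{l1}/\nu_l^2),\qquad R'=(C_Z-\epsilon)^+.
\]
Passing from $\up$ to $\uq$ strictly increases each of $R_{01},R_{02},R_s$ that is not zero, and $R_s(\uq)=C_Y-C_Z$. Therefore each of the inequalities
\begin{equation}\label{eq:rates}
R_0<\min\{R_{01}(\uq),R_{02}(\uq)\},\qquad R_1+R'<C_Y,\qquad R'<C_Z
\end{equation}
holds unless its left side is zero, in which case there is nothing to decode.

Let $K$ be an independent dummy message, uniform on $\lceil2^{nR'}\rceil$ values. Draw a codebook $\cB$ of words $S_0(w_0)$ and $S_1(w_1,k)$ with independent centered Gaussian entries, of variances $q_{l0}$ and $q_{l1}$, respectively, on subchannel $l$. Send $X=S_0(W_0)+S_1(W_1,K)$.

Averaged over $\cB$, the word $S_1(W_1,K)$ is Gaussian noise independent of $W_0$ and of the words $S_0(\cdot)$. The three inequalities in \eqref{eq:rates} thus give, in order and with vanishing error probability:
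\begin{itemize}
\item both receivers can decode $W_0$;
\item receiver 1 can then decode $(W_1,K)$ from $Y-S_0(W_0)$;
\item $K$ can be decoded from $W_1$ and $Z':=Z-S_0(W_0)$.
\end{itemize}
By the last item and Fano's inequality, $I(K;Z'|W_1,\cB)\ge nR'-o(n)$. Also, $I(W_1,K;Z'|\cB)\le h(Z')-h(N')=nC_Z$. Given $\cB$, the variables $W_1\to Z'\to Z$ form a Markov chain, so
\begin{equation}\label{eq:leak}
I(W_1;Z|\cB)\le I(W_1,K;Z'|\cB)-I(K;Z'|W_1,\cB)\le n\epsilon+o(n).
\end{equation}

It remains to enforce \eqref{eq:power}. The encoder sends $0$ in place of $X$ if $\|X\|^2>n(1+2\epsilon)P$, and also on an independent event of probability $2\epsilon$. For every codebook, the mean energy is now at most $(1-2\epsilon)(1+2\epsilon)nP\le nP$. Let $\Theta$ be the indicator of a replacement. The average error probability grows by at most $\Pr\{\Theta=1\}$, which is $2\epsilon+o(1)$ by the law of large numbers. The leakage grows by at most one bit, because the new output of receiver 2 can be simulated from $(Z,\Theta)$. Hence some codebook has $P_e+\frac1nI(W_1;Z)\le3\epsilon+o(1)$. Now let $\epsilon$ tend to zero slowly with $n$.
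\end{IEEEproof}

The converse uses two lemmas. The first says how much entropy Gaussian noise must add.

\begin{lemma}\label{le:noise}
Let $Y\in\mathbb R^n$ have finite second moment, and suppose that $h(Y|U)=g(s)$ for some $s>0$. If $G\sim\cN(0,I_n)$ is independent of $(U,Y)$, then for every $\delta\ge0$,
\[
\varphi(\delta):=h\big(Y+\sqrt\delta\,G\,\big|\,U\big)\ge g(s+\delta).
\]
\end{lemma}

\begin{IEEEproof}
Fix integers $1\le j\le k$. Let $G_1,\ldots,G_k$ be i.i.d.\ $\cN(0,ksI_n)$ and independent of $(U,Y)$, and let $\bar G_j$ be the average of the first $j$ of them. Put
\[
T_i=Y+G_i-\bar G_k\quad(1\le i\le k),\qquad F_j=h(T_1,\ldots,T_j|U).
\]

To compute $F_j$, apply to $(T_1,\ldots,T_j)$ a $j\times j$ orthogonal matrix with first row $(1,\ldots,1)/\sqrt j$. This preserves entropy. The first row yields $\sqrt j\,(Y+\bar G_j-\bar G_k)$, where $\bar G_j-\bar G_k$ is white Gaussian with variance $ks/j-s$. Every other row sums to zero and so cancels $Y-\bar G_k$. These rows yield $j-1$ i.i.d.\ $\cN(0,ksI_n)$ vectors, which are uncorrelated with $\bar G_j$ and $\bar G_k$ and hence independent of $(U,Y,\bar G_j,\bar G_k)$. Therefore
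\begin{equation}\label{eq:Fj}
\begin{split}
F_j&=\varphi(ks/j-s)+\tfrac n2\log j+(j-1)g(ks)\\
&=j\,g(ks)+\big[\varphi(ks/j-s)-g(ks/j)\big].
\end{split}
\end{equation}
In particular, every $F_j$ is finite, and $F_k=k\,g(ks)$.

Given $U$, the $T_i$ are exchangeable. Since conditioning reduces entropy,
\[
h(T_{i+1}|T_1,\ldots,T_i,U)\le h(T_{i+1}|T_2,\ldots,T_i,U)=h(T_i|T_1,\ldots,T_{i-1},U).
\]
The terms in the chain rule for $F_k$ are thus nonincreasing, so $F_j\ge\frac jkF_k=j\,g(ks)$. Hence the bracket in \eqref{eq:Fj} is nonnegative, which is the claim for $\delta=ks/j-s$.

These values of $\delta$ include $0$ and are dense in $[0,\infty)$. Adding independent noise cannot lower entropy, so $\varphi$ is nondecreasing. Any other $\delta$ is therefore covered by approaching it from below.
\end{IEEEproof}

The second lemma treats one subchannel. We call a subchannel {\em degraded} if its output with the larger noise variance equals the other output plus independent Gaussian noise. When the variances agree, this means that the outputs coincide.

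\begin{lemma}\label{le:one}
Let $X\in\mathbb R^n$, with $\mE\|X\|^2=nt<\infty$, be the input of a degraded subchannel with outputs $Y,Z$ and noise variances $\mu^2,\nu^2$. Let the noises be independent of $(U,X)$. Then $t=p_0+p_1$ for some $p_0,p_1\ge0$, with $p_1=0$ if $\mu^2\ge\nu^2$, such that
\begin{gather*}
I(U;Y)\le nC\left(\frac{p_0}{\mu^2+p_1}\right),\qquad
I(U;Z)\le nC\left(\frac{p_0}{\nu^2+p_1}\right),\\
I(X;Y|Z,U)\le nC\left(\frac{p_1}{\mu^2}\right)-nC\left(\frac{p_1}{\nu^2}\right).
\end{gather*}
\end{lemma}

\begin{IEEEproof}
Conditioning further on $X$, and using the maximum entropy property, we have
\begin{equation}\label{eq:sandwich}
g(\mu^2)\le h(Y|U)\le h(Y)\le g(\mu^2+t),\qquad
g(\nu^2)\le h(Z|U)\le h(Z)\le g(\nu^2+t).
\end{equation}
If $\mu^2\ge\nu^2$, these give the first two bounds with $p_1=0$, and $I(X;Y|Z,U)=0$ by degradedness.

If $\mu^2<\nu^2$, choose $p_1\in[0,t]$ with $h(Y|U)=g(\mu^2+p_1)$. Lemma \ref{le:noise} gives $h(Z|U)\ge g(\nu^2+p_1)$. The first two bounds now follow from \eqref{eq:sandwich}, and the third from
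\[
I(X;Y|Z,U)=I(X;Y|U)-I(X;Z|U)=\big[h(Y|U)-g(\mu^2)\big]-\big[h(Z|U)-g(\nu^2)\big].
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse]
The error probability of each receiver and the equivocation depend only on the two marginal channels. We may therefore take every subchannel to be degraded.

For $(R_0,R_1)\in\cC_s$, Fano's inequality shows that $H(W_0,W_1|Y)$ and $H(W_0|Z)$ are $o(n)$. Together with secrecy, this gives
\begin{equation}\label{eq:fano}
\begin{split}
nR_0&\le\min\{I(W_0;Y),I(W_0;Z)\}+o(n),\\
nR_1&\le H(W_1|Z)+o(n)\le H(W_1|Z,W_0)+o(n)\le I(W_1;Y|Z,W_0)+o(n).
\end{split}
\end{equation}
Write $Y_{<l}=(Y_m)_{m<l}$, and similarly $Z_{<l}$ and $Z_{\ne l}$. Set
\[
U_l=(W_0,\,Y_{<l},\,Z_{\ne l}).
\]
The noises of subchannel $l$ are independent of $(W_1,U_l,X_l)$. The chain rule gives
\begin{equation}\label{eq:chain}
\begin{aligned}
I(W_0;Y)&=\sum_lI(W_0;Y_l|Y_{<l})\le\sum_lI(U_l;Y_l),\\
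I(W_0;Z)&=\sum_lI(W_0;Z_l|Z_{<l})\le\sum_lI(U_l;Z_l),\\
I(W_1;Y|Z,W_0)&=\sum_lI(W_1;Y_l|Z_l,U_l)\le\sum_lI(X_l;Y_l|Z_l,U_l),
\end{aligned}
\end{equation}
where the last inequality uses $I(W_1;Y_l|X_l,Z_l,U_l)=0$.

Apply Lemma \ref{le:one} to each pair $(U_l,X_l)$. By \eqref{eq:power}, the resulting power splits form a vector $\up_n\in\cP$. The three right sides in \eqref{eq:chain} are at most $nR_{01}(\up_n)$, $nR_{02}(\up_n)$ and $nR_s(\up_n)$. Divide \eqref{eq:fano} by $n$ and pass to a subsequence along which $\up_n$ converges in $\cP$. By continuity, $(R_0,R_1)$ lies in the union \eqref{eq:region}.
\end{IEEEproof}

This completes the proof of Theorem \ref{th:main}. The case $L=1$ is the Gaussian Csisz\'ar--K\"orner region of \cite[Corollary 1]{LPS07}.

\begin{remark}
In \cite{LPS08}, every codeword must satisfy $\|X\|^2\le nP$. Such codes satisfy \eqref{eq:power}, so the converse applies. For achievability, use $\uq=(1-\epsilon)\up$ with rates obeying \eqref{eq:rates}, and replace $X$ by $0$ only when $\|X\|^2>nP$. After the usual closure, the region is again \eqref{eq:region}.
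\end{remark}

For completeness, we also derive the optimal power allocations of \cite[Theorem 2]{LPS07}. No new idea is involved here: we use the marginal utilities of Tse \cite{Tse97} and the three cases of \cite{LPS08}, with one computation serving all three.

Maximizing $\gamma_0R_0+\gamma_1R_1$ over $\cC_s$, for $\gamma_0,\gamma_1>0$, amounts to maximizing
\[
J=\min\{R_{01},R_{02}\}+\rho R_s,\qquad \rho=\gamma_1/\gamma_0,
\]
over $\cP$. For $\alpha\in[0,1]$ and $\kappa>0$, put $d_l=\nu_l^2-\mu_l^2$ and
\begin{align*}
a_l&=\tfrac12\Big[\sqrt{(d_l-\kappa)^2+4\alpha\kappa d_l}+\kappa-\mu_l^2-\nu_l^2\Big],\\
b_l&=\tfrac12\Big[\sqrt{d_l^2+4\rho\kappa d_l}-\mu_l^2-\nu_l^2\Big]\quad(l\in A),\qquad b_l=0\quad(l\notin A),\\
c_l&=\rho d_l-\alpha\nu_l^2-(1-\alpha)\mu_l^2.
\end{align*}
Let $\up^{[\alpha]}$ be the allocation
\begin{equation}\label{eq:alloc}
p_{l0}=(a_l-c_l^+)^+,\qquad p_{l1}=(\min\{b_l,c_l\})^+,
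\end{equation}
with $\kappa$ chosen to make the total power $P$. This is possible because the total is continuous in $\kappa$, zero for small $\kappa$, and unbounded.

\begin{theorem}[Liang, Poor and Shamai]\label{th:power}
Let $D(\alpha)=R_{01}(\up^{[\alpha]})-R_{02}(\up^{[\alpha]})$. The allocation $\up^{[\alpha]}$ maximizes $J$ over $\cP$ in each of the following cases, and at least one of them occurs.

Case 1: $\alpha=1$ and $D(1)<0$.

Case 2: $\alpha=0$ and $D(0)>0$.

Case 3: $\alpha\in[0,1]$ and $D(\alpha)=0$.
\end{theorem}

Substituting $\kappa=\gamma_0/(2\lambda\ln2)$ in \eqref{eq:alloc} gives the formulas listed for these cases in \cite{LPS07}.

\begin{IEEEproof}
Let $J_\alpha=\alpha R_{01}+(1-\alpha)R_{02}+\rho R_s$, so that $J\le J_\alpha$. For $x\ge0$, put
\[
u_l(x)=\frac{\alpha}{\mu_l^2+x}+\frac{1-\alpha}{\nu_l^2+x}-\frac1\kappa,\qquad
v_l(x)=\frac{\rho d_l}{(\mu_l^2+x)(\nu_l^2+x)}-\frac1\kappa.
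\]
For every $\up\in\cP$,
\[
(2\ln2)J_\alpha(\up)-\frac P\kappa
\le\sum_l\left[\int_0^{p_{l1}}v_l\,dx+\int_{p_{l1}}^{p_{l0}+p_{l1}}u_l\,dx\right]
\le\sum_l\int_0^\infty\max\{u_l,v_l,0\}\,dx.
\]
The first inequality is tight when the total power is $P$. Clearing denominators shows that, for $x\ge0$,
\[
u_l(x)>0\iff x<a_l,\qquad v_l(x)>0\iff x<b_l,\qquad v_l(x)>u_l(x)\iff x<c_l.
\]
The second inequality is therefore tight exactly when $v_l$ is integrated over $0<x<\min\{b_l,c_l\}$ and $u_l$ over $c_l^+<x<a_l$. These ranges fit together: if $0<c_l<a_l$, then $v_l(c_l)=u_l(c_l)>0$, so $b_l>c_l$. Hence $\up^{[\alpha]}$ is the unique maximizer of $J_\alpha$ over $\cP$.

In each of the three cases $J=J_\alpha$ at $\up^{[\alpha]}$, so $\up^{[\alpha]}$ also maximizes $J$. Finally, uniqueness and the compactness of $\cP$ make $\up^{[\alpha]}$ continuous in $\alpha$. If Cases 1 and 2 fail, then $D(0)\le0\le D(1)$, so $D$ has a zero.
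\end{IEEEproof}

\section{Fading BCCs}\label{sec:fading}

We now turn to the complex channel
\[
Y_i=h_{1i}X_i+N_i,\qquad Z_i=h_{2i}X_i+N_i',\qquad i=1,\ldots,n,
\]
with i.i.d.\ proper Gaussian noises of variances $\mu^2$ and $\nu^2$, under the constraint \eqref{eq:power}. The states $\uh_i=(h_{1i},h_{2i})$ form a stationary ergodic process, independent of the messages and noises. All three terminals learn $\uh_i$ at time $i$, so the equivocation is conditioned on $\uh^n=(\uh_1,\ldots,\uh_n)$.

Let $\uh=(h_1,h_2)$ have the marginal law of the process, and put $\eta_1=|h_1|^2/\mu^2$ and $\eta_2=|h_2|^2/\nu^2$. We assume $\mE\log(1+\eta_1+\eta_2)<\infty$, so that the rates are finite. The region of \cite[Corollary 2]{LPS07} follows from the same proof, without quantizing the states.

\begin{corollary}\label{cor:fading}
Up to closure, the secrecy capacity region of the fading BCC is the set of nonnegative pairs with
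\[
R_0\le\min_{m=1,2}\mE\log\left(1+\frac{\eta_mp_0(\uh)}{1+\eta_mp_1(\uh)}\right),\qquad
R_1\le\mE\log\frac{1+\eta_1p_1(\uh)}{1+\eta_2p_1(\uh)}
\]
for some measurable $p_0,p_1\ge0$ such that $\mE[p_0(\uh)+p_1(\uh)]\le P$ and $p_1=0$ wherever $\eta_1\le\eta_2$.
\end{corollary}

\begin{IEEEproof}
For achievability, let $q_m=(1+\epsilon)p_m$ for $m=0,1$. Draw the codewords with unit-variance proper Gaussian entries, and multiply the entries of $S_m$ by $\sqrt{q_m(\uh_i)}$ at time $i$. Repeat the proof of Theorem \ref{th:main} with all information quantities conditioned on $\uh^n$. The per-symbol information densities are stationary and ergodic, and they are integrable because $1+\eta q\le(1+\eta)(1+q)$. The ergodic theorem thus replaces the law of large numbers for them. In the replacement rule, use the average of $\|X\|^2$ over the fading in place of $\|X\|^2$. This average depends only on the chosen codewords, so the rule is causal, and it is a sum of $n$ i.i.d.\ terms of mean at most $(1+\epsilon)P$.

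For the converse, couple the noises so that in each state the weaker output is a degraded version of the stronger. An output with zero gain is taken to be independent noise. Condition \eqref{eq:fano} and \eqref{eq:chain} on $\uh^n$, with the time $i$ in the role of $l$ and $U_i=(W_0,Y_{<i},Z_{\ne i},\uh^n)$. Let $Q$ be an independent uniform time index, and set $U=(Q,U_Q)$ and $\uh=\uh_Q$. We obtain
\[
R_0\le\min\{I(U;Y_Q|\uh),I(U;Z_Q|\uh)\}+o(1),\qquad R_1\le I(X_Q;Y_Q|Z_Q,U,\uh)+o(1).
\]

Fix a value of $\uh$. If both gains are nonzero, divide the outputs by them and apply Lemma \ref{le:one} in real dimension two. It splits $\mE[|X_Q|^2\,|\,\uh]$ into $p_0(\uh)+p_1(\uh)$ so that the three informations are bounded by the three integrands in the statement. If $h_1=0$, the same bounds hold with $p_1=0$. If $h_2=0\ne h_1$, they hold with $p_1$ chosen from the conditional entropy of $Y_Q/h_1$ as in that lemma. The split is an explicit function of a conditional entropy and a conditional moment, so it is measurable. Averaging over $\uh$ completes the proof.
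\end{IEEEproof}

\section{Conclusions}\label{sec:conc}

We have derived the Liang--Poor--Shamai region of the parallel Gaussian BCC from point-to-point random coding and the basic properties of entropy. The three lines of \eqref{eq:chain} take the place of the single-letter theory of parallel BCCs, and the averaging argument of Lemma \ref{le:noise} takes the place of an appeal to the entropy power inequality. The same two steps give the converse for stationary ergodic fading.

\end{document}
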